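# Exact and uniform trace formulas for noise corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evolution operator $\mathcal L$ of a discrete Langevin equation with a polynomial repeller and Gaussian noise of strength $\sigma$. Palla, Vattay, Voros, Søndergaard and Dettmann proposed that, for fixed $n$ and large $N$, the coefficient of $\sigma^{2N}$ in $\mathrm{Tr}\,\mathcal L^n$ behaves like a sum over generalized periodic orbits. For a class of strongly expanding maps of arbitrary degree we replace their estimate by an identity, valid for all $n$ and $N$. An orbit of Morse index $m$ enters it with weight $2^m$, where the proposed formula has weight one. For every unimodal repeller $a-x^k$, including their quartic map, we prove asymptotic formulas that are uniform in the period for $n_0\le n=o(N)$. These identify the dominant orbits and the sharp range in which they act as isolated saddles. Outside that range the trace formula acquires a factor of Pearcey type.

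## I. Introduction

Densities of trajectories of a noisy map are transported by an evolution operator $\mathcal L$. Its leading eigenvalue gives the escape rate from a repeller, and periodic orbit theory computes this eigenvalue from the traces $\mathrm{Tr}\,\mathcal L^n$. The weak noise expansion of the traces was developed with Feynman diagrams, smooth conjugations and local matrix representations [1–3].

The expansion appeared to diverge. Søndergaard, Palla, Vattay and Voros [4] analysed its late terms for $n=1$ and a quartic map. They found that the real saddle is met by the contours of both fixed points, and each of two complex saddles by only one. Palla, Vattay, Voros, Søndergaard and Dettmann [5] then gave a formal saddle point derivation for general $n$, which led to a trace formula over generalized periodic orbits. They tested it for $n=1,2$. The derivation does not decide which orbits the contours reach, how many times they do so, or how large $N$ must be in terms of $n$.

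Dettmann [6], and Dettmann and Howard [7], studied the late terms of the eigenvalue numerically. They related them to an optimal noisy path from the critical point to the repeller, which will reappear in Sec. V.

It is known in general that the coefficients of a saddle point expansion can be written through integrals attached to other saddles [8–11]. The integer weights depend on global information and must be found in each problem. We find them by deforming the action to a sum of one-variable functions. This combines the anti-integrable limit [12], the Sebastiani–Thom product structure [13] and Moser's deformation method [14]. The Stokes geometry of a related integral, the quantum Hénon propagator in the horseshoe regime, is studied in [15]. Coalescing saddles are treated in [16], and their effect on late terms in [17].

In the following sections we first define the traces and their generalized periodic orbits. We then classify these orbits for strongly expanding maps and derive our first key result, the exact formula (10). Finally we turn to unimodal repellers of any height, whose generalized orbits can be complex. There our key results are the uniform formulas (22) and (23).

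## II. The stochastic evolution operator

Let $x_{j+1}=f(x_j)+\sigma\xi_j$, where the $\xi_j$ are independent standard Gaussians and $f$ is a real polynomial of degree $d\ge2$ with leading coefficient $f_d$. Put $\hbar=\sigma^2$. The kernel of $\mathcal L$ is $(2\pi\hbar)^{-1/2}e^{-(y-f(x))^2/2\hbar}$, so
$$
\mathrm{Tr}\,\mathcal L^n=(2\pi\hbar)^{-n/2}\int_{\mathbb R^n}e^{-S/\hbar}dx,\qquad S=\frac12\sum_{j=1}^np_j^2,\qquad p_j=x_j-f(x_{j-1}),\tag{1}
$$
with indices taken mod $n$. The real zeros of $S$ are the periodic points. They are hyperbolic for the maps considered here, and Laplace's method gives
$$
\mathrm{Tr}\,\mathcal L^n\sim\sum_{N\ge0}T_N\hbar^N,\qquad T_N=\frac{(\nabla^2)^NJ(0)}{2^NN!}.\tag{2}
$$
Here $J(p)$ is the Jacobian $|\det\partial x/\partial p|$ near $p=0$, summed over the real periodic points. We suppress the dependence of $T_N$ on $n$.

A *generalized periodic orbit* is a critical point of $S$ in $\mathbb C^n$, that is, a solution of $p_j=f'(x_j)p_{j+1}$. Cyclic shifts are counted separately. After its prefactor is simplified by Stirling's formula, the proposal of [5] reads
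$$
T_N\simeq\frac{\Gamma(N)}{2\pi i}\sum_{\gamma:\ p\ne0}\frac{S_\gamma^{-N}}{\sqrt{\det D^2S_\gamma}}.\tag{3}
$$

## III. Generalized periodic orbits of strongly expanding maps

We have $\partial_jS=H(x_{j-1},x_j,x_{j+1})$, where
$$H(u,x,v)=x-f(u)-f'(x)\,(v-f(x)).$$
In Secs. III and IV we assume the following condition, which does not involve $n$.

**(H)** There are points $b_0<\dots<b_{2d-1}$ such that $(-1)^{i+1}H(u,b_i,v)>0$ for all $i$ and all $u,v\in[b_0,b_{2d-1}]$.

If $F$ has $d$ simple real zeros, then $f=\lambda F$ satisfies (H) for large $\lambda$. Indeed $H=\lambda^2FF'+O(\lambda)$, and the $b_i$ can be chosen to separate the $2d-1$ simple real zeros of $FF'$.

The logistic map $\mu x(1-x)$ satisfies (H) for $\mu\ge8$. It is affinely conjugate to $a-x^2$ with $a=\mu(\mu-2)/4\ge12$. Rescale $u,x,v$ by $\sqrt a$ and put $\epsilon=a^{-1/2}<0.3$. Then $H$ is a positive multiple of
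$$2x^3-(2-\epsilon^2-2\epsilon v)\,x-\epsilon(1-u^2).$$
For $|u|,|v|\le5/4$, the coefficient of $-x$ lies in $[1.16,2.66]$ and the last term has modulus at most $0.3$. The points $\pm5/4$ and $\pm9/20$ therefore give the required signs.

Let $I_i=(b_{i-1},b_i)$ for $1\le i\le2d-1$. Call a letter $i$ a *well* if it is odd and a *barrier* if it is even. For a word $w$ of length $n$, let $m(w)$ be its number of barriers.

Choose a real polynomial $W$ with leading term $f_d^2x^{2d}/2$ whose derivative has a zero $e_i$ in each $I_i$. Put
$$
S^\tau=\tau S+(1-\tau)\sum_jW(x_j),\qquad0\le\tau\le1.\tag{4}
$$

**Lemma 1.** *The function $S^\tau$ has exactly one critical point $x_w(\tau)$ in each box $I_{w_1}\times\dots\times I_{w_n}$, and no others in $\mathbb C^n$. This point is nondegenerate and has Morse index $m(w)$. At $\tau=1$ its action $S_w$ is zero if $m(w)=0$ and positive otherwise.*

*Proof.* Both $H(u,b_i,v)$ and $W'(b_i)$ have the sign $(-1)^{i+1}$. So $\partial_jS^\tau$ has opposite signs on the two $j$-faces of each box. The Poincaré–Miranda theorem gives a critical point inside each of the $(2d-1)^n$ boxes.

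The top degree part of $\partial_jS^\tau$ is a nonzero multiple of $x_j^{2d-1}$. By Bézout's theorem there are exactly $(2d-1)^n$ complex critical points, counted with multiplicity. We have therefore found all of them, and all are simple. The index is constant in $\tau$ and equals $m(w)$ at $\tau=0$.

Likewise $p(x)=0$ has $d^n$ complex solutions with multiplicity. Each is a critical point of $S$, hence real and nondegenerate. Its Hessian is $(Dp)^TDp$, so it is a simple solution and has index zero. These solutions exhaust the $d^n$ words with $m(w)=0$. ∎

## IV. Exact trace formula for noise corrections

We start with one variable. For $\sin\theta\ne0$, let $\gamma_i^\theta$ be the curve through $e_i$ on which $W-W(e_i)\in e^{i\theta}[0,\infty)$. Orient it by the tangent $e^{i\theta/2}$ at a well and $ie^{i\theta/2}$ at a barrier. Denote by $[l]$, with $l$ even and taken mod $4d$, an end at infinity in the direction $(\theta+\pi l)/2d$. Write $i'=2d-i$.

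All zeros of $W'$ are real and simple. The set $\mathrm{Im}\,W=0$ therefore consists of the real line and $2d-1$ disjoint arcs. The $i$-th arc crosses the line at $e_i$ and tends to infinity in the directions $\pm\pi i'/2d$. Each half of $\gamma^\theta_i$ stays in one of the regions cut out by this set. Reading off the ends, as final minus initial, gives
$$
\begin{aligned}
\gamma_i^\pm&=[i']-[-i']&&\text{barrier, } |\theta|<\pi,\\
\gamma_i^+&=[i'-1]-[-i'-1]&&\text{well, } 0<\theta<2\pi,\\
\gamma_i^-&=[1-i']-[i'+1]&&\text{well, } -2\pi<\theta<0 .
\end{aligned}
$$
With the convention $\gamma_0^-=\gamma_{2d}^-=0$, it follows that
$$
\gamma_i^+=\gamma_i^-+\gamma_{i-1}^-+\gamma_{i+1}^-\quad(i\text{ odd}),\qquad\gamma_i^+=\gamma_i^-\quad(i\text{ even}).\tag{5}
$$

Let $\Gamma_w^\theta=\gamma^\theta_{w_1}\times\dots\times\gamma^\theta_{w_n}$. For $|\arg\hbar-\theta|<\pi/2$, put
$$
Z_w^\pm(\hbar)=(2\pi\hbar)^{-n/2}\int_{\Gamma_w^\theta}e^{-S/\hbar}dx,\tag{6}
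$$
where $\pm$ is the sign of $\theta$ and $\theta$ lies in the ranges above. Since $S=\frac12f_d^2\sum x_j^{2d}+O(|x|^{2d-1})$, the integral depends only on the labels of the ends. Rotating the ends continues it analytically in $\hbar$. Replacing the curves by rays and rescaling gives $Z_w^\pm=O(|\hbar|^{-n/2+n/2d})$ as $\hbar\to\infty$.

The next lemma shows that this product contour belongs to a single generalized orbit of the coupled system.

**Lemma 2.** *In (6), $\Gamma_w^\theta$ can be replaced by a surface $\Delta_w^\theta$ through $x_w$, which is a Lipschitz image of $\Gamma_w^\theta$. On this surface $e^{-i\theta}(S-S_w)$ is real, is positive except for a nondegenerate zero at $x_w$, and grows like $|x|^{2d}$.*

*Proof.* Put $U_\tau=S^\tau-S^\tau(x_w(\tau))$. We construct a vector field $v$ with
$$\partial_\tau U+v\cdot\nabla U=0 .$$
Near $x_w(\tau)$ the components of $\nabla U$ are holomorphic coordinates, and $\partial_\tau U$ vanishes at $x_w(\tau)$. Hadamard's lemma gives a smooth solution there, and differentiating the equation shows that $v=\dot x_w$ at $x_w$. Away from critical points take $v=-\partial_\tau U\,\overline{\nabla U}/|\nabla U|^2$. Join the two solutions by a partition of unity. The polynomial $\partial_\tau U$ has degree at most $2d-1$, so $v$ and $Dv$ are bounded at infinity.

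The flow of $v$ preserves $U$. On $\Gamma_w^\theta\setminus\{x_w(0)\}$ the value of $U_0$ lies in $e^{i\theta}(0,\infty)$ and is not real. By Lemma 1 all critical values of all $U_\tau$ are real. Trajectories from $\Gamma_w^\theta$ thus stay away from the other critical points and exist up to $\tau=1$. Let $\Delta_w^\theta$ be the image. It inherits the stated properties from $U_0$.

The flow moves points a bounded distance. Throughout the homotopy, $e^{-i\theta}S=\frac12f_d^2\sum|x_j|^{2d}+O(|x|^{2d-1})$. Stokes' theorem then equates the two integrals. ∎

Laplace's method on $\Delta_w^\theta$ gives the local saddle point series of the orbit $w$:
$$
Z_w^\pm(\hbar)\sim\frac{i^{m(w)}e^{-S_w/\hbar}}{|\det D^2S_w|^{1/2}}\sum_{l\ge0}\alpha_{w,l}\hbar^l,\qquad\alpha_{w,0}=1.\tag{7}
$$
It is uniform on closed subsectors of $|\arg\hbar-\theta|<\pi/2$. The phase $i^{m(w)}$ is read off at $\tau=0$. It cannot change along (4), because the Hessian determinant stays real and nonzero.

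Let $Z^\pm$ be the sum of $Z_w^\pm$ over the words with $m(w)=0$. By (7), $Z^+$ has the expansion (2) uniformly in $0\le\arg\hbar\le2\pi$. Increasing $\theta$ by $2\pi$ reverses each well curve, and $\hbar^{-n/2}$ gains the same sign $(-1)^n$. Hence $Z^+(e^{2\pi i}\hbar)=Z^-(\hbar)$.

Every barrier lies between two wells. Summing (5) over wells and taking the $n$-fold product therefore gives
$$
Z^+-Z^-=\sum_{m(w)\ge1}2^{m(w)}Z_w^-.\tag{8}
$$
For $\hbar>0$ the right side is exponentially small at zero. The function $Z^+$ is bounded at zero and decays at infinity. Cauchy's formula on a keyhole contour yields
$$
Z^+(\hbar)=\frac1{2\pi i}\int_0^\infty\frac{Z^+(\eta)-Z^-(\eta)}{\eta-\hbar}\,d\eta .
$$
Expanding as $\hbar\to0$ along the negative axis, we obtain
$$
T_N=\frac1{2\pi i}\sum_{m(w)\ge1}2^{m(w)}\int_0^\infty Z_w^-(\eta)\,\eta^{-N-1}d\eta.\tag{9}
$$
Now take $-\pi/2<\theta<0$. On $\Delta^\theta_w$ we have $\mathrm{Re}\,S\ge c(1+|x|^{2d})$. Fubini's theorem lets us integrate over $\eta$ first, and this proves the following.

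**Theorem 1.** *Assume* (H), *and let $-\pi/2<\theta<0$. For every $n\ge1$ and every $N\ge0$,*
$$
\boxed{\,T_N=\frac{\Gamma(N+n/2)}{2\pi i\,(2\pi)^{n/2}}\sum_{m(w)\ge1}2^{m(w)}\int_{\Delta_w^\theta}S(x)^{-N-n/2}\,dx\,}\tag{10}
$$
*The sum runs over all $(2d-1)^n-d^n$ generalized periodic orbits with nonzero momentum.*

By (7) and (9), the term of the orbit $w$ has the complete large $N$ expansion
$$
\frac{(2i)^{m(w)}}{2\pi i\,|\det D^2S_w|^{1/2}}\sum_{l\ge0}\alpha_{w,l}\,\frac{\Gamma(N-l)}{S_w^{N-l}}.\tag{11}
$$

The least positive action occurs only at index one. To see this, write $w'\succ w$ if $w'$ arises from $w$ by replacing one or more wells by adjacent barriers. By (5) and (7),
$$\sum_{w'\succ w}Z_{w'}^-=Z_w^+-Z_w^-=o(e^{-S_w/\hbar})\qquad(\hbar\downarrow0).$$
We prove $S_{w'}>S_w$ by downward induction on $m(w)$. By the induction hypothesis, the least action in the sum is attained only by words of index $m(w)+1$. Their leading terms have a common phase and cannot cancel, so this action exceeds $S_w$.

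Consequently, for fixed $n$,
$$
T_N=\frac{\Gamma(N)}{\pi}\sum_{m(w)=1}\frac{S_w^{-N}}{|\det D^2S_w|^{1/2}}\,\bigl(1+O(1/N)\bigr).\tag{12}
$$
This is twice the value (3).

As a check, take $f=a-x^2$ and $n=1$, and put $A=a+\frac14$. Then $J=(A+p)^{-1/2}$, and (2) gives
$$T_N=\frac{\Gamma(2N+\frac12)}{\sqrt\pi\,2^NN!}\,A^{-2N-1/2}.$$
In (10) we may integrate along $x=-\frac12+iu$. This gives $2^N\pi^{-3/2}\Gamma(N+\frac12)\int_{\mathbb R}(A+u^2)^{-2N-1}du$, which is the same number by the duplication formula.

The proof used only two facts: $S$ is half a sum of squares of polynomials $c_jx_j^d+{}$(lower total degree), and $\partial_jS$ has alternating signs. Theorem 1 therefore also holds for the Hénon recurrence $x_{j+1}=\lambda F(x_j)+bx_{j-1}+\sigma\xi_j$, and for lattices of maps $\lambda F$ with bounded linear coupling of finite range. In these cases $n$ counts all integration variables. The threshold for $\lambda$ is independent of the period and of the lattice size.

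## V. Uniform trace formula for unimodal repellers

We now drop (H) and take
$$f(x)=a-x^k,\qquad k\ge2\text{ even},\qquad a^{k-1}>2 .$$
Let $-\beta<0$ be the negative fixed point and $\Lambda=k\beta^{k-1}$ its multiplier. The condition on $a$ says that $\beta<a$, so the critical point escapes.

An affine change of variable only rescales $\sigma$. This family thus contains all logistic maps with $\mu>4$. It also contains the quartic map $20[\frac1{16}-(\frac12-x)^4]$ of [1–6], for which $k=4$, $a^3=135/16$ and $\Lambda=10$.

Below, $C$, $c$ and $\kappa\in[\frac12,1)$ are positive constants independent of $n$, $N$ and the word $w$. The norm $\|\cdot\|$ is Euclidean. We choose small constants $\varepsilon\ll\varepsilon_0$, then $j_0$ with $\kappa^{j_0}\le\varepsilon^{k+1}$, then a small $\delta$, and then a large $n_0$. We always assume $n\ge n_0$.

### A. The optimal path

The inverse branches $g_\pm(y)=\pm(a-y)^{1/k}$ are holomorphic for $|y|<a$. They satisfy $|g_\pm(y)|\le G(|y|)$, where $G(r)=(a+r)^{1/k}$ is concave and $0<G'<\frac12$ for $r\ge0$. For a bounded sequence $q\ge0$ put
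$$y_j(q)=q_j+G\bigl(q_{j+1}+G(q_{j+2}+\cdots)\bigr).$$
These functions are concave, and continuous under bounded coordinatewise convergence. Also $y_j(0)=\beta$.

The closed convex set $\{q\ge0:\ y_1(q)\ge a\}$ has a unique element $q^*$ of least norm $r_*>0$. Write $y_j^*=y_j(q^*)$. The Lagrange condition is $q^*_{j+1}=G'(y^*_{j+1})q_j^*$, so $0<q_{j+1}^*<q_j^*/2$. We have $y_1^*=a$ and $y_j^*\to\beta$, and minimality gives $y_j^*<a$ for $j\ge2$. Put
$$p^*=(-q_1^*,q_2^*,q_3^*,\dots),\qquad w^*=(+,-,-,\dots),\qquad S_*=r_*^2/2 .$$
This is the optimal path of [6]. Truncating $p^*$ to $n$ entries causes errors $O(\kappa^n)$, which we absorb without comment.

Fix $\rho$ with $(2a)^{1/k}<\rho<a$, and let $\mathcal P$ be the polydisc $|p_j|\le q_j^*+\varepsilon_0$. Take $p=(p_1,p')\in\mathcal P$, a point $x=x_0=x_n$ with $|x|\le\rho$, and a word $w\in\{\pm\}^{n-1}$. Define
$$
x_j=g_{w_j}(x_{j+1}-p_{j+1})\quad(j=n-1,\dots,1),\qquad X_w(x,p')=x_1,\qquad h_w=\prod_{j=1}^{n-1}\frac1{k(w_jx_j)^{k-1}}.
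$$
Induction gives $|x_j-p_j|\le y_j^*+2\varepsilon_0+2^{j-n}(\rho-\beta)$. For $j\ge2$ this is at most $a-c$. So the chain is defined, and $|x_j|\ge c$ for $1\le j<n$.

All but a bounded number of the steps map the disc $|x|<\rho$ into the disc of radius $(2a)^{1/k}$. The Schwarz–Pick lemma then gives $|\partial x_i/\partial x_j|\le C\kappa^{j-i}$ for $i<j$. After shrinking $\varepsilon_0$, Cauchy's estimates have the following consequences.

* Each $p'$-derivative of $X_w$ of order one, two or three is $O(\kappa^j)$, where $j$ is its largest index. Also $\partial_xX_w=O(\kappa^n)$.
* Each first derivative of $\log h_w$ is $O(1)$. Each row of its Hessian has bounded $\ell^1$ norm, so the Hessian has bounded operator norm.
* Hence $h_w$ changes by a bounded factor when $x$ varies and $p'$ moves a bounded distance in $\ell^1$. We call this *bounded distortion*.

Let $\mathcal W$ be the set of words that agree with $w^*$ in their first $j_0$ letters. For these words $X_w=X_*+O(\kappa^{j_0})$, where $X_*(p')=G(p_2+G(p_3+\cdots))$.

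Put $E_w=a-x^k+p_1-X_w$. For small $p$, the perturbed periodic points are the zeros of $E_w$ in the sectors $|x|<\rho$, $|\arg(\pm x)|<\pi/k$, one in each. Their Jacobians are $h_w/|\partial_xE_w|$. The residue theorem gives
$$
J(p)=\frac1{2\pi i}\sum_w\int_{\Upsilon\cup\,\text{arcs}}\frac{h_w\,dx}{E_w}.\tag{13}
$$
Here $\Upsilon$ consists of the straight sides of both sectors, oriented upwards. For $k=2$ it is a vertical segment taken twice. On $\Upsilon$ we have $x^k=-|x|^k$. On the arcs, $|E_w|\ge\rho^k-2a-C\varepsilon_0>0$ throughout $\mathcal P$.

**Lemma 3.** *Given $\varepsilon_1>0$ and $j_0$, there are $\delta$ and $n_0$ such that the following hold for $p\in\mathbb C^n$ with $\|p\|\le r_*+\delta$. Here $|p|$ is the sequence of moduli, extended periodically in $y_1$.*

1. *If $y_1(|p|)\ge a-\delta$, then $\||p|-q^*\|\le\varepsilon_1$.*
2. *If $p\in\mathcal P$, $x\in\Upsilon$ and $|E_w|\le\delta$, then $|x|+\|p-p^*\|\le\varepsilon_1$ and $w\in\mathcal W$.*

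*Proof.* Otherwise take counterexamples with $\delta\to0$ and $n\to\infty$. Pass to a subsequence on which $x$ and each $p_j$, $x_j$, $w_j$ converge. In both cases the limit satisfies $y_1(|p|)\ge a$ and $\|p\|\le r_*$. So $|p|=q^*$, and the convergence holds in norm.

In the second case the limit also satisfies
$$a+|x|^k=x_1-p_1\le G(y_2^*)+q_1^*=a .$$
This forces $x=0$, $p_1=-q_1^*$ and $x_1=G(y_2^*)$. Then $x_2-p_2=-y_2^*$, which forces $p_2=q_2^*$ and $x_2=-G(y_3^*)$. Continuing, $p=p^*$ and $w=w^*$, a contradiction. ∎

### B. Reduction to one integral

Let $M=N+n/2$, and let $J_{2N}$ be the homogeneous part of $J$ of degree $2N$. Then $T_N$ is the Gaussian mean of $J_{2N}$, so
$$
T_N=\frac{2^{M-1}\Gamma(M)}{(2\pi)^{n/2}}\int_{\mathbb S^{n-1}}J_{2N}(\omega)\,d\omega.\tag{14}
$$
Assume $n\le c_0N$ with $c_0$ small. Call a term *negligible* if it is $O(\Gamma(N)(S_*+\delta_1)^{-N})$ for some $\delta_1>0$ independent of $n$ and $N$.

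A part of $J(\zeta\omega)$ that is holomorphic and $O(C^n)$ on $|\zeta|\le r_*+\delta$ contributes at most
$$C^n\,\frac{\Gamma(M)}{\Gamma(n/2)}\left(\frac{(r_*+\delta)^2}2\right)^{-N}.$$
By Stirling's formula this is negligible when $c_0$ is small.

Let $U$ be the set of directions with $\||\omega|-q^*/r_*\|\le\varepsilon$. Its $n$ cyclic shifts are disjoint. Outside them, Lemma 3 with $\varepsilon_1\ll\varepsilon$ gives $y_j<a-\delta$ for all $j$, where $y_j=y_j((r_*+\delta)|\omega|)$. Every $n$-fold composition of the shifted inverse branches then maps the disc of radius $G(y_1)+\delta/2$ into the disc of radius $G(y_1)+\delta/4$. Its fixed point is holomorphic in $\zeta$ and has a multiplier $\nu$ with $|\nu|\le1-c\delta$. It contributes $\pm\nu/(1-\nu)$ to $J$. So these directions are negligible, and by cyclic symmetry it remains to take $n$ times the integral over $U$.

On $U$ we extract Taylor coefficients under the integral sign in (13). By Lemma 3, everything is negligible unless $w\in\mathcal W$, $x\in\Upsilon_\varepsilon=\Upsilon\cap\{|x|\le\varepsilon\}$, and $\omega$ lies in a cap of radius $\varepsilon$ about $\pm p^*/r_*$. The two caps contribute equally.

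On the cap about $p^*/r_*$, the function $E_w(x,\zeta\omega)$ differs by $O(\varepsilon)$ from $a+\zeta p_1^*/r_*-X_*(\zeta p'^*/r_*)$. By the majorant, the latter vanishes in $|\zeta|\le r_*$ only at $\zeta=r_*$, where its derivative is negative. By Rouché's theorem, $E_w$ has exactly one zero $\zeta_0$ in a fixed larger disc and is bounded below on its boundary. Up to a negligible term, the Taylor coefficient of $h_w/E_w$ is therefore $\zeta_0^{-2N-1}h_w/(-\partial_\zeta E_w)$.

Change variables from $\omega$ to $p'=\zeta_0\omega'$. Since $dp=\zeta^{n-1}d\zeta\,d\omega$ and $\partial E_w/\partial p_1=1$, the Jacobian is $\zeta_0^{n-1}/(-\partial_\zeta E_w)$. Moreover $\zeta_0^2=2\mathcal S_w$, where
$$\mathcal S_w(x,p')=\tfrac12\,p'\!\cdot p'+\tfrac12(a-x^k-X_w)^2$$
is the action in the coordinates $(x,p')$. Up to negligible terms,
$$
T_N=\frac n{2\pi i}\sum_{w\in\mathcal W}\int_{\Upsilon_\varepsilon}dx\;\frac{\Gamma(M)}{(2\pi)^{n/2}}\int h_w\,\mathcal S_w^{-M}\,dp'.\tag{15}
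$$

We next evaluate the inner integral. The function $\frac12p'\!\cdot p'+\frac12(a-X_*)^2$ has a critical point at $p'^*$, with value $S_*$. Its real Hessian near that point is at least the identity, because $X_*$ is concave and smaller than $a$. It differs from $\mathcal S_w$ by $O(|x|^k+\kappa^{j_0})$ on a fixed ball.

So $\mathcal S_w$ has a unique nearby critical point $p'_w(x)$, at distance $O(|x|^k+\kappa^{j_0})$ from $p'^*$. It is holomorphic in $x$ on a disc whose radius is independent of $\varepsilon$. Its components are $p_j=-p_1\partial_jX_w=O(\kappa^j)$. The Hessian $B$ there satisfies
$$\mathrm{Re}\,B\ge\tfrac12,\qquad B_{ij}-\delta_{ij}=O(\kappa^{\max(i,j)}).$$
Hence $|\det B|$ and $\det\mathrm{Re}\,B$ are both of order one. Define, at this critical point,
$$s_w(x)=\mathcal S_w,\qquad A_w(x)=h_w(\det B)^{-1/2}.$$

We replace the chain of integration in (15) by
$$p'=p_w'(x)+s_w(x)^{1/2}v,\qquad v\in\mathbb R^{n-1},\quad\|v\|\le\varepsilon .$$
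To justify this, recall that $x^k$ is real on $\Upsilon$ and $\partial_xX_w=O(\kappa^n)$. The old chain is, to first order, the image of the cap under $\omega\mapsto r_*\omega'$. Thus each chain lies within $O(\kappa^n)$ of a real domain squeezed between the balls of radii $c\varepsilon$ and $C\varepsilon$ about $p'^*$. By convexity, $\mathrm{Re}\,\mathcal S_w\ge S_*+c\varepsilon^2$ on the pieces that connect the two chains. These pieces have volume at most $C^n|\mathbb S^{n-1}|$. By Stokes' theorem the change is negligible.

On the new chain,
$$\mathcal S_w=s_w(x)\bigl[1+\tfrac12v\cdot Bv+r(v)\bigr],\qquad|r(v)|\le C\Bigl(\sum_j\kappa^{j/3}|v_j|\Bigr)^3 .$$
Euler's integral for $\Gamma(M)$ turns the inner expression in (15) into
$$
\frac{s_w(x)^{-N-1/2}}{\sqrt{2\pi}}\int_0^\infty t^{N-1/2}e^{-t}\left[\Bigl(\frac t{2\pi}\Bigr)^{(n-1)/2}\int_{\|v\|\le\varepsilon}h_w\,e^{-t(v\cdot Bv/2+r)}dv\right]dt .
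$$

Let $t\ge N/2$, and use the Gaussian measure with density proportional to $e^{-tv\cdot\mathrm{Re}B\,v/2}$. Its covariance is at most $2/t$. By the derivative bounds, $tr(v)$ and the increment of $\log h_w$ have $L^2$ norms $O(t^{-1/2})$ and $O(\sqrt{n/t})$. The exponential of the sum of their moduli has bounded $L^2$ norm on $\|v\|\le\varepsilon$. For the first quantity this uses $|r|\le C\varepsilon\sum\kappa^{j/3}v_j^2$, and for the second it uses $n\le2c_0t$. The mass outside the ball is $O(C^ne^{-c\varepsilon^2t})$.

By the Cauchy–Schwarz inequality, the bracket equals $A_w(x)(1+O(\sqrt{n/N}))$. For $t<N/2$ it is $O(C^n|A_w(x)|)$, while this range carries a fraction $e^{-cN}$ of the weight in $t$. We have proved that, up to negligible terms,
$$
T_N=\frac{n\,\Gamma(N+\frac12)}{\sqrt{2\pi}}\sum_{w\in\mathcal W}\frac1{2\pi i}\int_{\Upsilon_\varepsilon}\frac{A_w(x)\,(1+e_w(x))}{s_w(x)^{N+1/2}}\,dx,\tag{16}
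$$
where $e_w$ is holomorphic and $O(\sqrt{n/N})$ on $|x|\le\varepsilon$.

### C. The dominant orbits

Write $s_w=s_w(0)$ and $A_w=A_w(0)$. These belong to the real orbit with itinerary $w$ that is pinned at the critical point $x_0=0$ and is stationary in $x_1,\dots,x_{n-1}$. The number $s_w$ is its action, and $A_w^{-2}$ is the Hessian determinant of $S$ in these $n-1$ variables. On this orbit put
$$b_w=-p_1\asymp1,\qquad\chi_w=\prod_{j=1}^{n-1}\frac1{f'(x_j)}.$$
Then $A_w\asymp|\chi_w|$. We omit the subscript when $w=w^*$.

Stationarity gives $s_w'(x)=p_1(kx^{k-1}+\partial_xX_w)$. Bounded distortion and Cauchy's estimate then yield
$$
s_w(x)=s_w-b_w\bigl[\chi_wx\,(1+O(x))+x^k(1+O(x))\bigr],\qquad A_w(x)=A_w(1+O(x)).\tag{17}
$$

Suppose that $w$ first differs from $w^*$ at position $j$. Then
$$
s_w-s\asymp\Lambda^{-j},\qquad|\chi_w|\le C\Lambda^{-j},\qquad-\chi\asymp\Lambda^{-n}.\tag{18}
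$$
Indeed, take $p'$ to be the minimizer for either word. Both words use the same decreasing map $x_j\mapsto x_1$. By bounded distortion its slope is of order $\Lambda^{-j}$, as it is for $p'=0$ and $x_j=-\beta$. This gives the statements about $\chi_w$ and, with $j=n$, about $\chi$. Now $x_j\ge c$ for $w$ and $x_j\le-c$ for $w^*$. So $X_{w^*}-X_w\asymp\Lambda^{-j}$, and hence $\mathcal S_w-\mathcal S_{w^*}\asymp\Lambda^{-j}$ at both minimizers. Comparing the minima gives the first statement.

Let $I_w$ be the $w$ term of the sum in (16), divided by $A_ws_w^{-N-1/2}$. By (17),
$$
|I_w|\le CN^{-1/k}\exp\bigl(CN|\chi_w|^{k/(k-1)}\bigr).\tag{19}
$$
Since $j>j_0$ is large, (18) absorbs this exponential:
$$
s_w^{-N}|I_w|\le CN^{-1/k}s^{-N}e^{-cN\Lambda^{-j}}\qquad(w\ne w^*).\tag{20}
$$
The natural parameters are
$$
K=\frac{Nb}s,\qquad Y=K|\chi|^{k/(k-1)}\asymp N\Lambda^{-nk/(k-1)}.\tag{21}
$$
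Since $s\to S_*$ as $n\to\infty$ and $A\ge C^{-n}$, the negligible terms are exponentially smaller in $N$ than the scale of the $w^*$ term.

**Large $Y$.** Here $n=O(\log N)$. Put $x=|\chi|^{1/(k-1)}\xi$. By (17), the exponent for $w^*$ is $-Y\varphi_n(\xi)$, where $\varphi_n\to\varphi=\xi-\xi^k$ locally uniformly as $n\to\infty$. The same formula controls the tails up to $|x|=\varepsilon$.

For $k=2$, move both copies of the segment to the line $\mathrm{Re}\,\xi=\frac12$. This line passes through the only saddle, and $\varphi=\frac14+(\mathrm{Im}\,\xi)^2$ on it.

For $k\ge4$, rotate the two left rays of $\Upsilon$ to $\arg\xi=\pm\alpha$, where $\alpha=\pi(k-2)/(k-1)$. The connecting arcs at $|x|=\varepsilon$ are negligible. On the new rays,
$$\varphi(ue^{\pm i\alpha})=e^{\pm i\alpha}(u-u^k),\qquad\cos\alpha<0 .$$
So $\mathrm{Re}\,\varphi$ has a unique, nondegenerate, negative minimum at $u=k^{-1/(k-1)}$, and this point is a saddle of $\varphi$. On the two right rays $\mathrm{Re}\,\varphi\ge0$, so they are exponentially smaller in $Y$.

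In both cases the saddles persist for $\varphi_n$. A critical point of $s_{w^*}(x)$ is a generalized periodic orbit. Let $\gamma$ be the one with
$$x_0\sim(|\chi|/k)^{1/(k-1)}e^{i\alpha}\qquad(n\to\infty),$$
where $\alpha=0$ for $k=2$. The Schur complement formula gives $\det D^2S_\gamma=s_{w^*}''(x_0)/A_{w^*}(x_0)^2$.

Laplace's method now gives the contribution $\Gamma(N)S_\gamma^{-N}(\det D^2S_\gamma)^{-1/2}/2\pi i$ for each passage through $\gamma$. The relative error is $O(1/Y+\sqrt{n/N})=O(Y^{-1/2})$. The direction of the path fixes the argument of $(\det D^2S_\gamma)^{-1/2}$ to be close to $\pi-\pi/(2k-2)$. For $k\ge4$ the lower ray gives the complex conjugate contribution.

By (20), the other words together have relative size at most $C^nN^{1/2}e^{CY-cN\Lambda^{-n}}$. This is $O(e^{-Y})$, because $N\Lambda^{-n}\asymp Y\Lambda^{n/(k-1)}$.

**Bounded $Y$.** Let $N\to\infty$ with $n=o(N)$. Define
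$$\Pi_k(z)=\frac1{2\pi i}\int e^{\xi^k-z\xi}\,d\xi,$$
where the contour is $\Upsilon$ extended to infinity. This function is even and entire, with $\Pi_k(0)=\frac2\pi\sin(\frac\pi k)\,\Gamma(1+\frac1k)$. It is a Gaussian for $k=2$ and a sum of Pearcey integrals for $k=4$.

First consider the words whose first deviation from $w^*$ is at $j\le(1-\frac1{2k})\log_\Lambda N$. Overwrite their first $L=\min(n-1,\lceil\log_\Lambda N\rceil)$ letters by those of $w^*$. This operation is at most $2^L$ to one. By bounded distortion, applied to compare with $p'=0$, it changes $A_w$ by a factor at most $C^L$. By (18), the resulting words have action $s+O(1/N)$.

It follows from (18) and (20) that the words in question form a fraction $O(N^Ce^{-cN^{1/2k}})$ of $\sum A_ws_w^{-N-1/2}$. Their contribution to (16) is small in the same proportion.

For the remaining words put $x=K^{-1/k}\xi$. We have $b_w/b\to1$ and $s_w/s\to1$ uniformly. For $w\ne w^*$, (18) gives $|\chi_w|K^{1-1/k}=O(N^{-1/2k})$. If such a word exists, then $n>j$, so $Y\to0$ as well. By (17) and dominated convergence,
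$$K^{1/k}I_w=\Pi_k(Y^{1-1/k})+o(1)$$
uniformly over the remaining words. We have proved the following.

**Theorem 2.** *Let $f=a-x^k$ with $k$ even and $a^{k-1}>2$, and let $K$ and $Y$ be as in (21). There are $n_0$ and $Y_0$ such that, uniformly for $n\ge n_0$ and $Y\ge Y_0$,*
$$
\boxed{\,T_N=\frac{n\,\Gamma(N)}\pi\,\mathrm{Im}\left\{\frac{S_\gamma^{-N}}{\sqrt{\det D^2S_\gamma}}\bigl(1+O(Y^{-1/2})\bigr)\right\}}\tag{22}
$$
*The orbit $\gamma$ and the square root are those specified above. For $k=2$, $\gamma$ is real and has weight two. For $k\ge4$, $\gamma$ is complex, and it and its conjugate each have weight one.*

*If instead $N\to\infty$ with $n=o(N)$ and $Y$ bounded, then*
$$
\boxed{\,T_N=\frac{n\,\Gamma(N+\frac12)}{\sqrt{2\pi}\,K^{1/k}}\Bigl[\Pi_k\bigl(Y^{1-1/k}\bigr)+o(1)\Bigr]\sum_{w\in\mathcal W}\frac{A_w}{s_w^{N+1/2}}\,}\tag{23}
$$

For $k\ge4$, (17) gives $\arg S_\gamma\asymp\Lambda^{-nk/(k-1)}$. For each fixed $n\ge n_0$ the corrections therefore change sign infinitely often, with a period in $N$ of order $\Lambda^{nk/(k-1)}$.

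The condition that $Y$ be large cannot be removed from (22) when $k\ge4$. Suppose $\Lambda^n\ll N\ll\Lambda^{nk/(k-1)}$. The words that first deviate at position $j$ have total relative weight $O(C^{n-j}e^{-cN\Lambda^{-j}})$, so $w^*$ alone dominates (23). Since $|s''_{w^*}(x_0)|\asymp|\chi|^{(k-2)/(k-1)}$, the main term of (22) then exceeds the true value by the diverging factor $\asymp Y^{-(k-2)/2k}$. For the quartic map of [5], the isolated orbit formula thus sets in at $N\asymp10^{4n/3}$.

In summary, under condition (H) every noise correction to every trace is an exact sum over generalized periodic orbits, with weights $2^m$. For all unimodal repellers $a-x^k$, formulas (22) and (23) give the late terms throughout the range $n_0\le n=o(N)$. The exact formula does not cover the quartic map, whose generalized orbits are not all real, and the bound $n_0$ in Theorem 2 is not explicit.

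## References

1. P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, J. Stat. Phys. **93**, 981 (1998).
2. P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, Nonlinearity **12**, 939 (1999).
3. P. Cvitanović, N. Søndergaard, G. Palla, G. Vattay and C. P. Dettmann, Phys. Rev. E **60**, 3936 (1999).
4. N. Søndergaard, G. Palla, G. Vattay and A. Voros, *Asymptotics of high order noise corrections*, arXiv:chao-dyn/9911016.
5. G. Palla, G. Vattay, A. Voros, N. Søndergaard and C. P. Dettmann, *Noise corrections to stochastic trace formulas*, Found. Phys. **31**, 641 (2001).
6. C. P. Dettmann, *Fractal asymptotics*, Physica D **187**, 214 (2004).
7. C. P. Dettmann and T. B. Howard, *Asymptotic expansions for the escape rate of stochastically perturbed unimodal maps*, arXiv:0805.4570.
8. F. Pham, Proc. Sympos. Pure Math. **40**, part 2, 319 (1983).
9. M. V. Berry and C. J. Howls, Proc. R. Soc. Lond. A **434**, 657 (1991).
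10. C. J. Howls, Proc. R. Soc. Lond. A **453**, 2271 (1997).
11. E. Delabaere and C. J. Howls, Duke Math. J. **112**, 199 (2002).
12. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
13. M. Sebastiani and R. Thom, Invent. Math. **13**, 90 (1971).
14. J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).
15. A. Shudo, RIMS Kôkyûroku Bessatsu **B52**, 263 (2014).
16. C. Chester, B. Friedman and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).
17. P. H. Trinh and S. J. Chapman, *Exponential asymptotics and problems with coalescing singularities*, arXiv:1403.7182.
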